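\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\ee}{\mathfrak e}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}
\title{Reflectionless Jacobi matrices and the flux through a bond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.}
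Jak\v si\'c, Landon and Panati proved that a Jacobi matrix is dynamically
reflectionless exactly when its scattering matrix is off-diagonal. From an
explicit formula for that matrix they recovered the theorem of Breuer, Ryckman
and Simon that the dynamical and spectral notions of reflectionless agree. We
give a simpler proof of both equivalences, based on the total flux through one
bond. This operator acts at each energy as a traceless $2\times2$ matrix, whose
square is the transmission probability. The proof needs no formula for the
scattering matrix, no eigenfunction expansion in Weyl solutions, and no abelian
limit.}

\section{Introduction}

This note gives a short proof that three definitions of a reflectionless Jacobi
matrix are equivalent. Throughout, $J$ is the operator on $\ell^2(\Z)$ given by
\[
(Ju)_k=a_ku_{k+1}+a_{k-1}u_{k-1}+b_ku_k,
\]
with bounded real coefficients and all $a_k\neq0$. The \emph{spectral} definition
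is an identity between the two Weyl $m$-functions. The \emph{dynamical} one,
which builds on the work of Davies and Simon \cite{DaSi}, says that the states
leaving to the left are those that arrived from the right. The
\emph{stationary} one says that the scattering matrix, taken relative to the
decoupled operator, is off-diagonal.

Breuer, Ryckman and Simon \cite{BRS} proved that the first two definitions
agree, and so settled a conjecture of Deift and Simon \cite{DeSi}. They
construct an eigenfunction expansion in Weyl solutions, and then compute the
asymptotic projections of \cite{DaSi} by an abelian limit and Egorov's theorem.
Jak\v si\'c, Landon and Panati \cite{JLP} introduced the third definition and
used it to link the other two. Their approach was carried over to CMV matrices
and Schr\"odinger operators in \cite{CLP,LPPZ}. Its analytic weight lies in the
formula for the scattering matrix in terms of $m$-functions. That formula is
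either quoted from stationary scattering theory, or derived from the wave
operators by two abelian limits, each justified on a suitable dense set.

Both arguments compute limits at $t=+\infty$ or $t=-\infty$ separately. This
leads to integrals over a half-line in time, and so to an exchange of an
integral with the boundary limit of a resolvent. We avoid that step. Let
$P_r^\pm$ project onto the states that are on the right as $t\to\pm\infty$.
Absence of reflection can be read off from the square of the difference
\[
F=P_r^+-P_r^-.
\]
This difference is the current through a bond integrated over \emph{all} times,
so Plancherel's theorem computes it in one line. The result is a traceless
$2\times2$ matrix at each energy, and the square of such a matrix is minus its
determinant. If $\rho$ is the $2\times2$ spectral density of $J$ at the sites
$n,n+1$, we obtain
\[
F^2=4\pi^2a_n^2\,(\det\rho)(J)
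\]
on the absolutely continuous subspace. The rest is algebra.

The ingredients have a history. The expression of $P_r^\pm$ through wave
operators is taken from \cite{JLP}. Evaluating time integrals by Plancherel's
theorem is a standard device of trace class scattering theory
\cite[Section XI.3]{RS}, and a formula of this type is applied to currents in
\cite{BP}. That an expression quadratic in the current and in the spectral
density gives the transmission probability is familiar in physics, as the
agreement of the Kubo and Landauer formulas \cite{ES,FL}. The identity
\eqref{two} for a pair of projections is classical; see \cite{ASS}. We have not
found these ingredients combined to prove the theorems of \cite{BRS,JLP}.

Section 2 collects the definitions. In Section 3 we introduce the flux and state
the results, which are proved in Section 4. Section 5 treats reflection
probabilities. The appendix, on which the proof does not depend, shows that the
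theorem of \cite{BRS} can be obtained in this way without any wave operators.

\section{The three definitions}

For a bounded self-adjoint operator $A$, we write $P_B(A)$ for the spectral
projection of a Borel set $B$, and $P_\ac(A)$ for the projection onto the
absolutely continuous subspace $\cH_\ac(A)$. Lebesgue measure is denoted by
$|B|$, and ``a.e.'' always refers to it. Inner products are linear in the second
argument. Besides the spectral theorem and elementary Fourier analysis, we use
two textbook facts.
\begin{itemize}
\item[(A)] \emph{Boundary values} (see \cite{J}). If $\varphi\ne0$, the limit
$\langle\varphi,(A-\lambda-\ii0)^{-1}\varphi\rangle$ exists and is finite and
non-zero for a.e.\ $\lambda$. Its imaginary part is $\pi$ times the density of
the absolutely continuous part of the spectral measure of $\varphi$.
\item[(B)] \emph{The Kato--Rosenblum theorem} \cite[Theorem XI.8]{RS}. If
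$A-A_0$ has finite rank, then the wave operators
$w_\pm=\slim_{t\to\pm\infty}\e^{\ii tA}\e^{-\ii tA_0}P_\ac(A_0)$ exist, map
$\cH_\ac(A_0)$ unitarily onto $\cH_\ac(A)$, and satisfy
$f(A)w_\pm=w_\pm f(A_0)$ for bounded Borel $f$.
\end{itemize}
Fact (B) is already needed to state the stationary definition.

We follow the formulations of \cite{JLP}. Let $\chi_n^{(l)}$ and $\chi_n^{(r)}$
be the projections onto $\ell^2((-\infty,n-1])$ and $\ell^2([n+1,\infty))$, let
$J_n^{(l/r)}$ be the compressions of $J$ to these subspaces, and put
\[
m_n^{(l/r)}(z)=\langle\delta_{n\mp1},(J_n^{(l/r)}-z)^{-1}\delta_{n\mp1}\rangle .
\]
Let $\ee\subset\R$ be a Borel set.

\medskip\noindent\emph{Spectral.} $J$ is spectrally reflectionless on $\ee$ if,
for every $n$,
\begin{equation}\label{spec}
a_n^2\,m_n^{(r)}(\lambda+\ii0)\,\overline{m_{n+1}^{(l)}(\lambda+\ii0)}=1
\quad\text{for a.e. }\lambda\in\ee .
\end{equation}

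\noindent\emph{Dynamical.} Put
\[
\cH_{l/r}^\pm=\Bigl\{\varphi\in\cH_\ac(J)\ \Big|\
\lim_{t\to\pm\infty}\|\chi_k^{(r/l)}\e^{-\ii tJ}\varphi\|=0
\text{ for all }k\Bigr\}.
\]
Call a Borel set $B$ \emph{negligible} if $P_B(J)P_\ac(J)=0$. Then $J$ is
dynamically reflectionless on $\ee$ if every negligible subset of $\ee$ has
Lebesgue measure zero and
\begin{equation}\label{dyn}
P_\ee(J)\cH_l^+=P_\ee(J)\cH_r^- .
\end{equation}

\noindent\emph{Stationary.} Given $n$, let
$J_0=J_n^{(l)}\oplus b_n\oplus J_n^{(r)}$, and let $w_\pm$ be the wave operators
of the pair $(J,J_0)$. The vector $\delta_{n\mp1}$ is cyclic for $J_n^{(l/r)}$.
By (A) we may therefore identify
\[
\cH_\ac(J_0)=L^2(\Sigma_l)\oplus L^2(\Sigma_r)\subset L^2(\R;\C^2),\qquad
\Sigma_{l/r}=\{\lambda\mid\im m_n^{(l/r)}(\lambda+\ii0)>0\},
\]
with $J_0$ acting as $\lambda$ and $\chi_n^{(r)}$ as $\diag(0,1)$. The operator
$s=w_+^*w_-$ is unitary on this space and commutes with $J_0$. Extended by the
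identity on the orthogonal complement, it is multiplication by a unitary matrix
$s(\lambda)=(s_{jk}(\lambda))_{j,k\in\{l,r\}}$, which is diagonal outside
$\Sigma_l\cap\Sigma_r$. Then $J$ is stationary reflectionless on $\ee$ if, for
some $n$, the matrix $s(\lambda)$ is off-diagonal, that is,
\begin{equation}\label{stat}
|s_{rl}(\lambda)|=1\quad\text{for a.e. }\lambda\in\ee .
\end{equation}

From now on $n$ is fixed but arbitrary, and $\chi=\chi_n^{(r)}$. On $\cH_\ac(J)$
define
\[
P_r^\pm=w_\pm\chi w_\pm^*,\qquad P_l^\pm=1-P_r^\pm .
\]
Since $\chi$ commutes with $J_0$, these are orthogonal projections commuting
with $J$. The next lemma is the decomposition of \cite{DaSi}, in the form used
in \cite{JLP}. We include its proof.

\begin{lemma}\label{proj}
The range of $P_{l/r}^\pm$ is $\cH_{l/r}^\pm$, and for $\varphi\in\cH_\ac(J)$,
\begin{equation}\label{lim}
P_r^\pm\varphi=\lim_{t\to\pm\infty}\e^{\ii tJ}\chi\e^{-\ii tJ}\varphi .
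\end{equation}
\end{lemma}

\begin{proof}
Write $\varphi=w_\pm\psi$ with $\psi\in\cH_\ac(J_0)$. As $t\to\pm\infty$ we have
$\e^{-\ii tJ}\varphi=\e^{-\ii tJ_0}\psi+o(1)$, so
\[
\e^{\ii tJ}\chi\e^{-\ii tJ}\varphi
=\e^{\ii tJ}\e^{-\ii tJ_0}\chi\psi+o(1)\to w_\pm\chi\psi .
\]
This is \eqref{lim}. The operators $\chi_k^{(r)}-\chi$ and
$\chi_k^{(l)}-(1-\chi)$ have finite rank, and $\e^{-\ii tJ}\varphi\to0$ weakly
by the Riemann--Lebesgue lemma. Hence
$\|\chi_k^{(r/l)}\e^{-\ii tJ}\varphi\|\to\|P_{r/l}^\pm\varphi\|$ for every $k$,
which identifies the ranges.
\end{proof}

\section{The flux operator}

The \emph{flux} is the operator $F=P_r^+-P_r^-$ on $\cH_\ac(J)$. By \eqref{lim},
$\langle\varphi,F\varphi\rangle$ is the net probability that crosses from site
$n$ to site $n+1$ during the whole evolution of $\varphi$.

\begin{definition}
A bounded Borel function $\theta$ is a transmission function if
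$F^2=\theta(J)$ on $\cH_\ac(J)$ and $\theta=0$ a.e.\ on every negligible set.
\end{definition}

\begin{lemma}\label{crit}
Let $\theta$ be a transmission function. Then $J$ is dynamically reflectionless
on $\ee$ iff $\theta=1$ a.e.\ on $\ee$.
\end{lemma}

\begin{proof}
Any two projections $P,Q$ satisfy
\begin{equation}\label{two}
(1-P-Q)^2=1-(P-Q)^2 .
\end{equation}
Hence $(P_l^+-P_r^-)^2=1-\theta(J)$ on $\cH_\ac(J)$. By Lemma \ref{proj},
condition \eqref{dyn} says that the self-adjoint operator
$P_\ee(J)(P_l^+-P_r^-)$ vanishes, or equivalently that its square does. So
\eqref{dyn} holds iff $N=\{\lambda\in\ee\mid\theta(\lambda)\ne1\}$ is
negligible.

If $J$ is dynamically reflectionless on $\ee$, it follows that $|N|=0$.
Conversely, suppose $|N|=0$. Then $N$ is negligible, so \eqref{dyn} holds. On a
negligible $B\subset\ee$ we have both $\theta=0$ and $\theta=1$ a.e., so
$|B|=0$.
\end{proof}

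Abbreviate $a=a_n$, $m_l=m_{n+1}^{(l)}$ and $m_r=m_n^{(r)}$. With both
$m$-functions evaluated at $\lambda+\ii0$, put
\[
T(\lambda)=1-\left|\frac{1-a^2\,\overline{m_l}\,m_r}{1-a^2m_lm_r}\right|^2 .
\]
We shall see that the denominator is non-zero a.e.

\begin{proposition}\label{prop}
Both $|s_{rl}|^2$ and $T$ are transmission functions.
\end{proposition}

\begin{theorem}[\cite{BRS,JLP}]\label{main}
For every Borel set $\ee$, the following are equivalent.
\begin{enumerate}
\item[\rm(1)] $J$ is dynamically reflectionless on $\ee$.
\item[\rm(2)] $J$ is stationary reflectionless on $\ee$.
\item[\rm(3)] $J$ is spectrally reflectionless on $\ee$.
\end{enumerate}
Moreover, if \eqref{spec} or \eqref{stat} holds for one $n$, then both hold for
all $n$.
\end{theorem}

\section{Proof of Theorem \ref{main}}

Condition \eqref{stat} says that $|s_{rl}|^2=1$ a.e.\ on $\ee$, and condition
\eqref{spec} says that $T=1$ a.e.\ on $\ee$. By Lemma \ref{crit} and Proposition
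\ref{prop}, each is equivalent to (1). Since (1) does not involve $n$, the
theorem follows.

It remains to prove the proposition. Both halves use the Cayley--Hamilton
identity
\begin{equation}\label{CH}
K^2=-\det K\qquad\text{for a $2\times2$ matrix $K$ with }\tr K=0 .
\end{equation}

\medskip\noindent{\bf The function $|s_{rl}|^2$.}
The operator $w_-^*Fw_-=s^*\chi s-\chi$ is multiplication by the matrix
\[
\begin{pmatrix}
|s_{rl}|^2&\overline{s_{rl}}\,s_{rr}\\
s_{rl}\,\overline{s_{rr}}&|s_{rr}|^2-1
\end{pmatrix}.
\]
Since $|s_{rl}|^2+|s_{rr}|^2=1$, this matrix has trace $0$ and determinant
$-|s_{rl}|^2$. By \eqref{CH} and (B), $F^2=|s_{rl}|^2(J)$. If $B$ is negligible,
then $P_B(J_0)P_\ac(J_0)=0$ by (B). Thus $|B\cap\Sigma_r|=0$, and $s_{rl}=0$
a.e.\ on $B$.

This already proves (1)$\Leftrightarrow$(2).

\medskip\noindent{\bf The function $T$.}
Let $\Gamma u=(u_n,u_{n+1})\in\C^2$, and put
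\[
M(z)=\Gamma(J-z)^{-1}\Gamma^*,\qquad
\rho(\lambda)=\frac1\pi\im M(\lambda+\ii0),
\]
where $\im M=(M-M^*)/2\ii$. By (A) and polarization, $\rho\geq0$ is defined
a.e., and for bounded Borel $h$,
\begin{equation}\label{dens}
\Gamma h(J)P_\ac(J)\Gamma^*=\int h(\lambda)\rho(\lambda)\dd\lambda .
\end{equation}
Since $J$ is real and symmetric, $M$ is symmetric, and so $\rho$ is real and
symmetric.

\medskip\noindent\emph{Step 1: $T=4\pi^2a^2\det\rho$.}
We have $J=(J_{n+1}^{(l)}\oplus J_n^{(r)})+\Gamma^*V\Gamma$ with
$V=\left(\begin{smallmatrix}0&a\\a&0\end{smallmatrix}\right)$. The resolvent
identity gives $M=\diag(m_l,m_r)(1-VM)$, that is,
\[
LM=1,\qquad L=\begin{pmatrix}1/m_l&a\\a&1/m_r\end{pmatrix}.
\]
By (A), this persists at $\lambda+\ii0$ for a.e.\ $\lambda$. In particular
$\det L=(1-a^2m_lm_r)/(m_lm_r)$ is non-zero there. From
$\im M=-M(\im L)M^*$ we get
\[
4\pi^2a^2\det\rho=\frac{4a^2\det\im L}{|\det L|^2}
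=\frac{4a^2\im m_l\,\im m_r}{|1-a^2m_lm_r|^2}=T .
\]
The last equality holds because
$|1-a^2m_lm_r|^2-|1-a^2\overline{m_l}m_r|^2=4a^2\im m_l\,\im m_r$.

It follows that $0\le T\le1$. On a negligible set, $\rho=0$ a.e.\ by
\eqref{dens}, and so $T=0$ a.e.

\medskip\noindent\emph{Step 2: $F^2=T(J)$.}
Let $\cD$ be the space of bounded Borel functions $f=(f_0,f_1):\R\to\C^2$ that
vanish outside one of the sets
$S_j=\{\lambda\in[-j,j]\mid\|\rho(\lambda)\|\le j\}$. For $f\in\cD$ put
\[
Uf=P_\ac(J)\bigl(f_0(J)\delta_n+f_1(J)\delta_{n+1}\bigr).
\]
Since no $a_k$ vanishes, each $\delta_k$ equals
$p_0(J)\delta_n+p_1(J)\delta_{n+1}$ for some polynomials $p_0,p_1$. Thus $U\cD$
contains all the vectors $P_{S_j}(J)P_\ac(J)\delta_k$, and so it is dense in
$\cH_\ac(J)$. By \eqref{dens},
\[
\langle Ug,Uf\rangle=\int\langle g,\rho f\rangle\dd\lambda,\qquad
\Gamma\e^{-\ii tJ}Uf=\int\e^{-\ii t\lambda}\rho f\dd\lambda ,
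\]
and $\rho f\in L^1\cap L^2$. The current through the bond is
\begin{equation}\label{cur}
\ii[J,\chi]=\Gamma^*\sigma\Gamma,\qquad
\sigma=a\begin{pmatrix}0&\ii\\-\ii&0\end{pmatrix}.
\end{equation}
We integrate the derivative of $\e^{\ii tJ}\chi\e^{-\ii tJ}$ over $\R$. By
\eqref{lim} and Plancherel's theorem, for $f,g\in\cD$,
\[
\langle Ug,FUf\rangle
=\int_\R\langle\Gamma\e^{-\ii tJ}Ug,\,\sigma\Gamma\e^{-\ii tJ}Uf\rangle\dd t
=2\pi\int\langle\rho g,\sigma\rho f\rangle\dd\lambda
=\langle Ug,UKf\rangle,
\]
where $K=2\pi\sigma\rho$. Multiplication by $K$ preserves $\cD$, so $FU=UK$ and
$F^2U=UK^2$. Since $\sigma$ is antisymmetric and $\rho$ is symmetric,
$\tr K=0$. Since $\det\sigma=-a^2$, Step 1 gives $\det K=-T$. By \eqref{CH},
\[
F^2Uf=U(Tf)=T(J)Uf ,
\]
and density completes the proof. \qed

\section{Remarks}

\emph{Reflection probabilities.}
Any two transmission functions agree a.e. Indeed, the set where they differ is
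negligible, and both vanish a.e.\ on it. Proposition \ref{prop} and the
unitarity of $s(\lambda)$ therefore give, for a.e.\ $\lambda\in\R$,
\[
|s_{ll}|^2=|s_{rr}|^2=1-T
=\left|\frac{1-a^2\,\overline{m_l}\,m_r}{1-a^2m_lm_r}\right|^2 .
\]
The right-hand side is the spectral reflection probability. Next, any two
projections satisfy $PQP=P\bigl(1-(P-Q)^2\bigr)$. Hence
\[
P_l^\pm P_l^\mp P_l^\pm=(1-T(J))P_l^\pm,\qquad
P_r^\pm P_r^\mp P_r^\pm=(1-T(J))P_r^\pm .
\]
So $1-T$ is also the dynamical reflection probability of \cite{DaSi}. This
recovers the equality of reflection probabilities in \cite[Theorem 1.5]{BRS} and
\cite[Section 5]{JLP}.

\medskip\noindent\emph{What is not computed.}
The earlier proofs also yield the phases of the entries of $s(\lambda)$
\cite{JLP} and a description of $\cH_{l/r}^\pm$ by Weyl solutions \cite{BRS}.
Our argument gives neither. It is shorter because Theorem \ref{main} and the
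equality of reflection probabilities do not require them.

\appendix
\section{The asymptotic projections without wave operators}

In the proof of (1)$\Leftrightarrow$(3), fact (B) serves only to show that the
limits \eqref{lim} exist and are orthogonal projections commuting with $J$. Here
is a direct proof. It is Pearson's argument \cite[Theorem XI.7]{RS}, specialized
to the commutator \eqref{cur}.

Write $\chi(t)=\e^{\ii tJ}\chi\e^{-\ii tJ}$ and
$\varphi_u=\e^{-\ii uJ}\varphi$. By density it suffices to prove convergence of
$\chi(t)\varphi$ when the spectral measure of $\varphi$ has a bounded density
$\mu$. Given $\psi$, let $h(J)\varphi$ be its projection onto the cyclic
subspace of $\varphi$. By Plancherel's theorem,
\[
\int|\langle\psi,\varphi_u\rangle|^2\dd u=2\pi\int|h|^2\mu^2\dd\lambda
\le2\pi\|\mu\|_\infty\|\psi\|^2 .
\]
Hence $\int\|\Gamma X\varphi_u\|^2\dd u\le C^2:=4\pi\|\mu\|_\infty$ for every
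contraction $X$.

The difference $D=\chi(t)-\chi(t')$ is a contraction. By \eqref{cur} it is an
integral of rank two operators, so it is compact, and $D\varphi_u\to0$ as
$u\to\infty$. Therefore
\begin{align*}
\|D\varphi\|^2
&=-2\re\int_0^\infty\langle D\varphi_u,\ii[J,D]\varphi_u\rangle\dd u
\le2\sum_{v=t,t'}\int_0^\infty
|\langle\Gamma\e^{-\ii vJ}D\varphi_u,\sigma\Gamma\varphi_{u+v}\rangle|\dd u\\
&\le2|a|C\sum_{v=t,t'}
\Bigl(\int_v^\infty\|\Gamma\varphi_u\|^2\dd u\Bigr)^{1/2}.
\end{align*}
The right-hand side tends to $0$ as $t,t'\to\infty$. So $\chi(t)$ has a strong
limit $P$ on $\cH_\ac(J)$. Since
$\e^{\ii uJ}\chi(t)\e^{-\ii uJ}=\chi(t+u)$, this limit commutes with $J$, and so
it maps $\cH_\ac(J)$ into itself. It is self-adjoint and satisfies
$\|P\varphi\|^2=\langle\varphi,P\varphi\rangle$, so it is an orthogonal
projection. The limit $t\to-\infty$ follows by complex conjugation.

\begin{thebibliography}{LPPZ}

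\bibitem[ASS]{ASS} Avron, J., Seiler, R., Simon, B.: The index of a pair of
projections. J. Funct. Anal. {\bf 120}, 220--237 (1994).

\bibitem[BP]{BP} Ben S\^aad, R., Pillet, C.-A.: A geometric approach to the
Landauer--B\"uttiker formula. arXiv:1402.1480 (2014).

\bibitem[BRS]{BRS} Breuer, J., Ryckman, E., Simon, B.: Equality of the spectral
and dynamical definitions of reflection. Commun. Math. Phys. {\bf 295},
531--550 (2010).

\bibitem[CLP]{CLP} Chu, S., Landon, B., Panangaden, J.: Reflectionless CMV
matrices and scattering theory. Lett. Math. Phys. {\bf 105}, 463--481 (2015).

\bibitem[DaSi]{DaSi} Davies, E.B., Simon, B.: Scattering theory for systems with
different spatial asymptotics on the left and right. Commun. Math. Phys.
{\bf 63}, 277--301 (1978).

\bibitem[DeSi]{DeSi} Deift, P., Simon, B.: Almost periodic Schr\"odinger
operators III. The absolutely continuous spectrum in one dimension. Commun.
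Math. Phys. {\bf 90}, 389--411 (1983).

\bibitem[ES]{ES} Economou, E.N., Soukoulis, C.M.: Static conductance and scaling
theory of localization in one dimension. Phys. Rev. Lett. {\bf 46}, 618--621
(1981).

\bibitem[FL]{FL} Fisher, D.S., Lee, P.A.: Relation between conductivity and
transmission matrix. Phys. Rev. B {\bf 23}, 6851--6854 (1981).

\bibitem[J]{J} Jak\v si\'c, V.: Topics in spectral theory. In {\it Open Quantum
Systems I}, Lecture Notes in Mathematics {\bf 1880}, Springer, Berlin, 2006.

\bibitem[JLP]{JLP} Jak\v si\'c, V., Landon, B., Panati, A.: A note on
reflectionless Jacobi matrices. Commun. Math. Phys. {\bf 332}, 827--838 (2014).
arXiv:1308.1980.

\bibitem[LPPZ]{LPPZ} Landon, B., Panati, A., Panangaden, J., Zwicker, J.:
Reflection probabilities of one-dimensional Schr\"odinger operators and
scattering theory. arXiv:1509.08525 (2015).

\bibitem[RS]{RS} Reed, M., Simon, B.: {\it Methods of Modern Mathematical
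Physics III. Scattering Theory.} Academic Press, New York, 1979.

\end{thebibliography}
\end{document}
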